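\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\move}[2]{\xrightarrow{#1}_{#2}}

\title{A short solution of reachability-time games\\ on timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A reachability-time game is played on a timed automaton by Min, who
  wants to arrive at a final state early, and Max, who wants the
  opposite.
  Jurdzi\'nski and Trivedi proved that these games are positionally
  determined, that their exact values are computable, and that solving
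  them is EXPTIME-complete from two clocks on.
  This paper gives a short proof of their theorem.
  A pigeonhole argument shows that value iteration, run on the game
  itself, is complete after as many rounds as there are regions, with no
  assumption about Zeno behaviour.
  Positional $\varepsilon$-optimal strategies for both players are read
  off the iterates.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} model real-time systems by finite automata
whose transitions test and reset real-valued clocks.
When some choices belong to a controller and the others to its
environment, the task of reaching a target as early as possible becomes a
zero-sum game, called a \emph{reachability-time game}.

Asarin and Maler~\cite{AM99} solved such games on strongly non-Zeno
automata by value iteration.
Jurdzi\'nski and Trivedi~\cite{JT07} removed that restriction.
They proved positional determinacy, computed the whole value function in
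exponential time, and gave a matching lower bound for two clocks.
Their proof pairs the value with a second function that counts moves,
transfers the resulting lexicographic equations to an abstraction defined
on closures of regions, and solves them there by two nested strategy
improvement loops.

\paragraph{Our contribution.}

We prove the same results, in the same model
(Theorems~\ref{thm:determinacy} and~\ref{thm:complexity}), with one
equation on the original state space.
There is no second unknown function, no abstract game with a transfer
theorem, and no strategy improvement.

The main step is Theorem~\ref{thm:termination}: if there are $N$ regions,
then value iteration reaches a fixed point in $N$ rounds.
On each region, every iterate is either infinite or of the form
``an integer minus a clock'', and such a function cannot fall faster than
time passes.
An improvement in round $N+1$ would produce a run that visits some region
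twice and violates this inequality.
Two short arguments then give the strategies.
Min plays as if every move carried a small toll, which keeps her from
stalling.
Max allows himself an error proportional to his delay, so his errors stay
small however many moves are made.

The algorithm makes $N$ passes over a region graph, where the bound
in~\cite{JT07} is quadratically many passes.
The only result we use without proof is the EXPTIME-hardness of countdown
games~\cite{JLS08}.
It is needed only for the lower bound, where we follow the reduction
of~\cite{JT07}.

\paragraph{Related work.}

Value iteration for these games, simple functions, and their closure
properties are due to Asarin and Maler~\cite{AM99}.
Section~\ref{sec:graph} reproves the closure property, using a variant of
the timed region graph of~\cite{JT07}.
The closest earlier argument that we know is the outline by Kwiatkowska,
Norman, and Trivedi~\cite[Section~5]{KNT10}.
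It runs value iteration on the boundary region graph and obtains
termination from the well-foundedness of simple functions.
It gives no bound on the number of rounds, and it relies on~\cite{JT07} to
return to the timed game.
Brihaye, Henzinger, Prabhu, and Raskin~\cite{BHPR07} compute minimum times
in a different, concurrent model, by a fixed point over an extended region
equivalence.

Theorem~\ref{thm:termination} is a timed version of the familiar
Bellman--Ford bound for finite graphs; see~\cite{KBB08} for finite games
with non-negative weights.
We do not know of an earlier statement of it for timed games.
Adding a small cost to every move is a standard device in shortest path
problems~\cite{Ber16}, and measuring the error of a stationary strategy
multiplicatively goes back at least to Ornstein~\cite{Orn69}.

\section{Reachability-time games}
\label{sec:games}

\paragraph{Timed automata.}

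We use the model of~\cite{JT07}, in which clocks are bounded by a natural
number~$k$.
Let $L$ be a finite set of \emph{locations} and $C$ a finite non-empty set
of \emph{clocks}.
A \emph{configuration} $s$ consists of a location and a value
$s(c) \in [0,k]$ for each $c \in C$.
We write $s+t$ for the result of adding $t$ to every clock; it is a
configuration if no clock then exceeds~$k$.
It is convenient to put $C_0 = C \cup \{0\}$, where $s(0) = 0$ for
every~$s$.

Two configurations lie in the same \emph{region} if they have the same
location and agree on the sign (negative, zero, or positive) of
$s(c) - s(c') - e$, for all $c, c' \in C_0$ and $e \in \Int$.
Equivalently, they agree on the location, on the integer parts of the
clocks, on which fractional parts vanish, and on the order of the
fractional parts.
A \emph{zone} is a set of configurations given, at each location, by a
conjunction of constraints $c \bowtie i$ and $c - c' \bowtie i$, with
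$c, c' \in C$, $i \in \{0, \dots, k\}$, and
${\bowtie} \in \{<, \le, =, \ge, >\}$.
A zone is a union of regions and is convex at each location.

A \emph{timed automaton} has a zone $S$ of \emph{states}, a zone
$F \subseteq S$ of \emph{final states}, and a finite set $A$ of
\emph{actions}.
An action $a$ is enabled in a zone $E(a) \subseteq S$.
Performing it changes the location $\ell$ to $\delta(\ell, a)$ and sets the
clocks in $\rho(a) \subseteq C$ to zero.
For $s \in S$ and $t \ge 0$, there is a \emph{move} $s \move{a}{t} s'$ if
$s + t \in E(a)$ and performing $a$ in $s+t$ yields $s' \in S$.
By convexity, the automaton stays in $S$ during the delay~$t$.
Every delay is at most~$k$.
As in~\cite{JT07}, every state is assumed to have a move.
We write $\Rr$ for the set of regions contained in~$S$, and $N = |\Rr|$.

A \emph{run} is a sequence of consecutive moves
$s_0 \move{a_1}{t_1} s_1 \move{a_2}{t_2} \cdots$, and the \emph{duration}
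of a finite run is the sum of its delays.
The \emph{reachability time} of an infinite run is $t_1 + \dots + t_j$,
where $j$ is least with $s_j \in F$.
It is $\infty$ if there is no such~$j$, even when the delays have a finite
sum.

\paragraph{Strategies.}

In a \emph{reachability-time game} every location belongs to Min or to
Max, which splits $S$ into $S_\Min$ and $S_\Max$.
A \emph{strategy} for a player selects a next move for each finite run
that ends in a state of that player.
It is \emph{positional} if the move depends only on that last state.
A state $s$ and strategies $\mu$ for Min and $\chi$ for Max determine an
infinite run, whose reachability time we denote by $\RT(s, \mu, \chi)$.

\paragraph{Values and optimality equations.}

We always have
$\sup_\chi \inf_\mu \RT(s,\mu,\chi) \le \inf_\mu \sup_\chi \RT(s,\mu,\chi)$.
When the two sides are equal, they are the \emph{value} $\Val(s)$.
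A strategy $\mu$ is \emph{$\varepsilon$-optimal} if
$\RT(s,\mu,\chi) \le \Val(s) + \varepsilon$ for all $s$ and~$\chi$.
A strategy $\chi$ is \emph{$\varepsilon$-optimal} if
$\RT(s,\mu,\chi) \ge \Val(s) - \varepsilon$ for all $s$ and~$\mu$, where
$\infty - \varepsilon = \infty$.

\begin{theorem}[Positional determinacy]
\label{thm:determinacy}
  In every reachability-time game each state has a value, and for every
  $\varepsilon > 0$ both players have positional $\varepsilon$-optimal
  strategies.
\end{theorem}

The theorem follows from Lemma~\ref{lem:strategies} below.
For $T : S \to [0, \infty]$, define
\[
  (\Phi T)(s) =
  \begin{cases}
    0 & \text{if $s \in F$,} \\
    \inf \{ t + T(s') : s \move{a}{t} s' \}
      & \text{if $s \in S_\Min \setminus F$,} \\
    \sup \{ t + T(s') : s \move{a}{t} s' \}
      & \text{if $s \in S_\Max \setminus F$.}
  \end{cases}
\]
The \emph{optimality equations} are $T = \Phi T$.
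They may have many solutions, because of cycles of duration zero.
We shall see that the value is the one reached by iterating $\Phi$ from
above.

\paragraph{Simple functions.}

A function on configurations is \emph{simple} if it is identically
$\infty$, or is $s \mapsto e - s(c)$ for some $e \in \Int$ and
$c \in C_0$.
A function on $S$ is \emph{regionally simple} if on each $R \in \Rr$ it
agrees with some simple function.

\begin{proposition}[Simple functions]
\label{prop:simple}
  Let $f$ and $g$ be simple.
  \begin{enumerate}
  \item[(a)]
    On any region, one of $f < g$, $f = g$, $f > g$ holds throughout.
  \item[(b)]
    If a run of duration $t$ leads from $s$ to $s'$, then
    $f(s) \le t + f(s')$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Both claims are clear when a function involved is $\infty$.
  Otherwise (a) restates the definition of a region, and (b) holds because
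  $s'(c) \le s(c) + t$ for every $c \in C_0$.
\end{proof}

\section{Timed region graph}
\label{sec:graph}

In this section we sort the moves from a region into finitely many
classes, and deduce that $\Phi$ preserves regional simplicity.

\paragraph{Slots and edges.}

Fix $R \in \Rr$.
Consider the zero function and the functions $s \mapsto i - s(c)$, for
$c \in C$ and $i \in \{0, \dots, k\}$; the latter give the delays at which
clocks show integers.
By Proposition~\ref{prop:simple}(a) they are ordered in the same way at
all states of~$R$.
Omitting those that are negative on $R$, and repetitions, we list them as
$0 = b_0 < b_1 < \dots < b_r$, where $r \le (k+1)|C|$.

A \emph{slot} of $R$ is a pair $J = (l, u)$ of the form $(b_j, b_j)$ or
$(b_j, b_{j+1})$.
For $s \in R$, let $J(s)$ be the singleton $\{l(s)\}$ in the first case,
and the open interval from $l(s)$ to $u(s)$ in the second.
The sets $J(s)$ partition $[0, b_r(s)]$.
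This interval contains the delay of every move from~$s$, because
$b_r(s) \ge k - s(c)$ for $c \in C$.

\begin{lemma}[Moves in a slot]
\label{lem:slots}
  Let $J$ be a slot of $R$, let $a \in A$, and consider all pairs $(s,t)$
  with $s \in R$ and $t \in J(s)$.
  Either none of them gives a move $s \move{a}{t} s'$, or all of them do
  and all the states $s'$ lie in one region~$R'$.
\end{lemma}

\begin{proof}
  For $c \in C$ and $0 \le i \le k$, the sign of
  $s(c) + t - i = t - (i - s(c))$ is the same for all these pairs.
  A delay does not change differences of clocks.
  So either no $s+t$ is a configuration, or they all lie in one region.
  Performing $a$ maps a region into a region, since it only replaces some
  clocks by $0 \in C_0$ in the expressions $s(c) - s(c') - e$.
  Finally, $E(a)$ and $S$ are unions of regions.
\end{proof}

In the second case we call $(R, a, J, R')$ an \emph{edge}.
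The \emph{timed region graph} has vertex set $\Rr$ and the set $\Mm$ of all
these edges.
Thus the moves from a state $s \in R$ are exactly those with action $a$ and
delay in $J(s)$, for the finitely many edges $(R, a, J, R')$.

\paragraph{Regionally simple functions along an edge.}

Let $T$ be regionally simple, and let $s \move{a}{t} s'$ be a move along
the edge $(R, a, J, R')$.
Either $T = \infty$ on $R'$, and then $t + T(s') = \infty$; or $T$ is given
on $R'$ by some $e \in \Int$ and $c \in C_0$, and then
\begin{equation}
\label{eq:edge}
  t + T(s') =
  \begin{cases}
    e - s(c) & \text{if $c \in C \setminus \rho(a)$,} \\
    e + t & \text{if $c \in \rho(a) \cup \{0\}$.}
  \end{cases}
\end{equation}

\begin{lemma}[Preservation of regional simplicity]
\label{lem:closure}
  If $T$ is regionally simple, then so is $\Phi T$.
\end{lemma}

\begin{proof}
  On a region contained in $F$ we have $\Phi T = 0$.
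  Let $R$ be any other region, and take an edge from $R$ with slot
  $J = (l,u)$.
  By~\eqref{eq:edge}, the infimum of $t + T(s')$ over $t \in J(s)$ is one
  of $\infty$, $e - s(c)$, and $e + l(s)$, with the same formula for all
  $s \in R$.
  The same holds for the supremum, with $u$ in place of~$l$.
  These functions of $s$ are simple.
  So on $R$, the function $\Phi T$ is the minimum or the maximum of
  finitely many simple functions, one per edge.
  By Proposition~\ref{prop:simple}(a) it agrees on $R$ with one of them.
\end{proof}

\section{Solving optimality equations by value iteration}
\label{sec:iteration}

\paragraph{Value iteration.}

Let $T_0$ be $0$ on $F$ and $\infty$ elsewhere, and let
$T_{n+1} = \Phi T_n$.
By Lemma~\ref{lem:closure}, every $T_n$ is regionally simple.
Since $T_1 \le T_0$ and $\Phi$ is monotone, we have
$T_0 \ge T_1 \ge T_2 \ge \cdots$.
Since delays are at most~$k$, induction shows that the finite values of
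$T_n$ are at most~$kn$.

\begin{theorem}[Termination of value iteration]
\label{thm:termination}
  We have $T_{N+1} = T_N$.
\end{theorem}

\begin{proof}
  Call a pair $(s, d) \in S \times \mathbb{R}$ \emph{$n$-critical} if
  \[
    T_{n+1}(s) < d < T_n(s).
  \]
  Informally, $d$ is a deadline that Min can meet in $n+1$ moves but not
  in~$n$.

  Let $(s,d)$ be $n$-critical with $n \ge 1$; note that $s \notin F$.
  We claim that some move $s \move{a}{t} s'$ satisfies
  \[
    t + T_n(s') < d < t + T_{n-1}(s'),
  \]
  that is, makes $(s', d-t)$ an $(n-1)$-critical pair.
  If $s \in S_\Min$, then some move satisfies the left inequality because
  $T_{n+1}(s) < d$, and every move satisfies the right one because
  $d < T_n(s)$.
  If $s \in S_\Max$, then every move satisfies the left inequality and some
  move satisfies the right one, for the same two reasons.
  This proves the claim.

  Suppose that $T_{N+1} \ne T_N$, so that there is an $N$-critical pair
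  $(s_N, d_N)$.
  Applying the claim $N$ times gives a run through states
  $s_N, s_{N-1}, \dots, s_0$, and numbers $d_N, d_{N-1}, \dots, d_0$, such
  that each $(s_n, d_n)$ is $n$-critical and the part of the run from $s_n$
  to $s_m$ has duration $d_n - d_m$.
  Two of these $N+1$ states, say $s_n$ and $s_m$ with $n > m$, lie in the
  same region.
  On that region $T_n$ agrees with a simple function, so
  Proposition~\ref{prop:simple}(b) gives
  $T_n(s_n) \le (d_n - d_m) + T_n(s_m)$.
  As $T_n \le T_{m+1}$, we obtain the contradiction
  \[
    d_n \;<\; T_n(s_n) \;\le\; (d_n - d_m) + T_{m+1}(s_m) \;<\; d_n.
    \qedhere
  \]
\end{proof}

\paragraph{Positional strategies.}

From now on let $T = T_N$, so that $T = \Phi T$.

\begin{lemma}[$\varepsilon$-Optimal strategies from value iteration]
\label{lem:strategies}
  For every $\eta > 0$ there are positional strategies $\mu_\eta$ and
  $\chi_\eta$ such that, for all states $s$ and strategies $\mu$
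  and~$\chi$,
  \[
    \RT(s, \mu_\eta, \chi) \le T(s) + 2N\eta
    \qquad \text{and} \qquad
    T(s) \le (1+\eta) \, \RT(s, \mu, \chi_\eta).
  \]
\end{lemma}

\begin{proof}
  In states not mentioned below, the strategies choose any fixed move.

  \emph{Player Min.}
  Charge a toll of $2\eta$ per move, by setting
  \[
    P(s) = \min_{0 \le n \le N} \big( T_n(s) + 2n\eta \big).
  \]
  Then $0 \le P \le T + 2N\eta$.
  Let $s \notin F$ with $P(s) < \infty$, and let $n$ attain the minimum.
  We have $n \ge 1$ because $T_0(s) = \infty$.
  If $s \in S_\Min$, let $\mu_\eta$ choose a move with
  $t + T_{n-1}(s') \le T_n(s) + \eta$.
  If $s \in S_\Max$, every move satisfies this inequality.
  In both cases
  \[
    t + P(s') \;\le\; t + T_{n-1}(s') + 2(n-1)\eta \;\le\; P(s) - \eta.
  \]
  Consider a run that follows $\mu_\eta$ from a state $s$ with
  $T(s) < \infty$.
  Until it visits $F$, each move lowers $P$ by at least its delay
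  plus~$\eta$.
  Since $P \ge 0$, the run does visit $F$, and it does so within time
  $P(s) \le T(s) + 2N\eta$.
  If $T(s) = \infty$ there is nothing to prove.

  \emph{Player Max.}
  Let $s \in S_\Max \setminus F$.
  As $T = \Phi T$ and there are finitely many edges, some edge from the
  region of $s$, with slot $J = (l,u)$, has
  $\sup_{t \in J(s)} (t + T(s')) = T(s)$.
  Let $\chi_\eta$ move along this edge, with a delay $t \in J(s)$ such that
  $u(s) - t \le \eta t$.
  Such a delay exists: if $J(s)$ is a singleton then $t = u(s)$, and
  otherwise $u(s) > 0$ and any $t \in J(s)$ close enough to $u(s)$ will do.
  By~\eqref{eq:edge}, $t + T(s')$ is infinite or falls short of the
  supremum by at most $u(s) - t$.
  Hence
  \[
    T(s) \le (1+\eta)\, t + T(s').
  \]
  Every move from a state in $S_\Min \setminus F$ satisfies this inequality
  too, because $T = \Phi T$.
  If a run following $\chi_\eta$ visits $F$, we chain these inequalities up
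  to its first final state, where $T = 0$, and obtain the claim.
  Otherwise its reachability time is $\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:determinacy}]
  Letting $\eta \to 0$ in Lemma~\ref{lem:strategies} shows that $\Val(s)$
  exists and equals $T(s)$.
  If $T(s) = \infty$, then $\chi_\eta$ guarantees $\infty$.
  If $T(s) < \infty$, then it guarantees
  $T(s)/(1+\eta) \ge T(s) - \eta T(s) \ge T(s) - kN\eta$.
  So both $\mu_\eta$ and $\chi_\eta$ are $\varepsilon$-optimal for
  $\eta = \varepsilon / ((k+2)N)$.
\end{proof}

Lemma~\ref{lem:strategies} also shows that Min can force a visit to $F$
from $s$ if and only if $\Val(s) < \infty$.

\section{Complexity}
\label{sec:complexity}

All numbers in the input, including $k$, are written in binary.
Since $\Val = T_N$ is regionally simple, it is described by a table with
one entry per region, which is either $\infty$ or a pair $(e, c)$.
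Given this table, the exact value of any state is found by looking up its
region and making one subtraction.

\begin{lemma}[Complexity of value iteration]
\label{lem:cost}
  The timed region graph can be built in exponential time.
  From it, the table of $\Val$ is computed in $N$ passes over the edges,
  using $O(N|\Mm|)$ arithmetic operations on numbers with polynomially many
  bits.
\end{lemma}

\begin{theorem}[Complexity of reachability-time games]
\label{thm:complexity}
  Given a reachability-time game, a state $s$ with rational clock values,
  and a rational $B$, it is EXPTIME-complete to decide whether
  $\Val(s) \le B$.
  It is also EXPTIME-complete to decide whether Min can force a visit to
  $F$ from~$s$.
  Both problems remain EXPTIME-hard for every fixed number of clocks that
  is at least two.
\end{theorem}

Both statements are proved in the appendix.

\section*{Appendix}

\subsection*{Proofs from Section~\ref{sec:complexity}}

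\begin{proof}[\bf Proof of Lemma~\ref{lem:cost}
  (Complexity of value iteration)]
  Given a state, keep the integer parts of its clocks and replace the
  $j$-th smallest distinct non-zero fractional part by $j/(|C|+1)$.
  The result lies in the same region and depends only on that region; call
  it the \emph{sample} of the region.
  Samples lie on a grid of $|L| \, (k(|C|+1)+1)^{|C|}$ points, so $N$ is at
  most exponential and the regions can be listed in exponential time.
  A region has at most $2(k+1)|C| + 1$ slots, found by sorting at its
  sample.
  By Lemma~\ref{lem:slots}, the edges are found by trying, from each
  sample, every action with the midpoint of every slot.

  The proof of Lemma~\ref{lem:closure} computes the table of $T_{n+1}$ from
  that of~$T_n$.
  Each edge supplies one simple function by~\eqref{eq:edge}, and each
  non-final region keeps the least or the greatest of those supplied by its
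  edges.
  By Proposition~\ref{prop:simple}(a), it suffices to compare them at the
  sample.
  The finite values of $T_n$ lie in $[0, kn]$, so the integers in its table
  lie in $[0, k(n+1)]$.
  After $N$ passes we have the table of $T_N = \Val$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:complexity}
  (Complexity of reachability-time games)]
  Both problems are in EXPTIME by Lemma~\ref{lem:cost}, since the second
  asks whether $\Val(s) < \infty$.

  A \emph{countdown game} is given by a finite set $U$, a finite set
  $\Delta$ of triples $(v, p, w)$ with $v, w \in U$ and $p$ a positive
  integer, and an initial position $(v_0, B_0)$ with $v_0 \in U$ and $B_0$
  a positive integer.
  In position $(v, B)$, player~1 has won if $B = 0$.
  Otherwise she must name some $p \le B$ such that $(v, p, w) \in \Delta$
  for some~$w$, and she loses if she cannot.
  Player~2 picks such a $w$, and the next position is $(w, B - p)$.
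  With numbers in binary, deciding whether player~1 has a winning strategy
  is EXPTIME-complete~\cite{JLS08}.

  Discard the triples with $p > B_0$, which can never be played.
  We build, in polynomial time, a game with $k = B_0$ and two clocks $x$
  and~$y$.
  Min owns the locations in $U$ and a sink~$\bot$.
  Max owns a location $(v,p)$ whenever $(v,p,w) \in \Delta$ for some~$w$.
  The zone $S$ requires $y = 0$ at the locations of Max and imposes no
  other constraint.
  A state is final if its location is in $U$ and $x = k$.
  There are three kinds of action, each of which resets $y$ and not~$x$:
  \begin{itemize}
  \item
    action $p$ is enabled at $v \in U$ if $(v,p)$ is a location and
    $y = p$, and leads to $(v,p)$;
  \item
    action $w \in U$ is enabled at $(v,p)$ if $(v,p,w) \in \Delta$, and
    leads to~$w$;
  \item
    action \emph{quit} is always enabled at the locations of Min, and leads
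    to~$\bot$.
  \end{itemize}
  Every state has a move, and even one of delay zero, as~\cite{JT07}
  requires.

  Identify the position $(v, B)$ with the state at location $v$ in which
  $x = k - B$ and $y = 0$.
  This state is final exactly when $B = 0$.
  From it Min may quit, after which no final state is reachable.
  Her other moves wait for time $p$ and enter $(v,p)$, and the clock bound
  allows this exactly when $p \le B$.
  Max cannot wait there, and his moves lead exactly to the positions
  $(w, B-p)$ with $(v,p,w) \in \Delta$.
  So Min can force a visit to $F$ from $(v_0, B_0)$ if and only if player~1
  wins the countdown game.
  Since $x$ measures the elapsed time, the value of this state is $B_0$ in
  that case and $\infty$ otherwise.
  This proves that both problems are hard for two clocks.
  Further clocks, reset by every action and never tested, change nothing.
\end{proof}

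\end{document}
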